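\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\el}{\epsilon_\ell}
\newcommand{\er}{\epsilon_R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\bS}{\mathbf S}
\newcommand{\bK}{\mathbf K}
\newcommand{\bR}{\mathbf R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bU}{\mathbf U}

\begin{document}
\title{A Short Proof of High-Dimensional Gaussian Comparison for Cross-Validation}
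\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kissel and Lei on Gaussian approximation for the maximum of many cross-validated risks. In $\lceil\log_2V\rceil$ rounds of resampling, each test point of $V$-fold cross-validation receives a training sample of its own. This couples the risk vector to a sum of iid vectors with exactly the required covariance, and Lindeberg's replacement argument finishes the proof. Every number of folds is covered, including leave-one-out, and neither symmetry nor second order stability is used. The contribution of the stability parameter to the error improves from $\el^{1/3}$ to $\el$, which is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}

Cross-validation \citep{stone1974,geisser1975} scores a learning algorithm by testing each observation against a model fitted without it. When many algorithms are scored on one data set, a confidence statement about the best of them depends on the joint law of the scores \citep{lei2020}. This law is hard to study because each observation is a test point in one term and a training point in most of the others.

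For a single algorithm, \citet{austern2020} and \citet{bayle2020} proved central limit theorems under stability conditions. \citet[Theorem~3.1]{kissel2022} treated $p$ algorithms at once, where $p$ may far exceed the sample size $n$. They showed that the largest centered and scaled score is distributed like the maximum of a Gaussian vector, with error $n^{-1/8}+\el^{1/3}$ up to logarithmic factors. Here $\el$ measures stability.

Their proof carries the dependence through the Slepian interpolation of \citet{cck2013}. The resulting leave-one-out corrections are bounded by second order stability and a truncation argument. The interpolation ends at a Gaussian mixture, so they also prove concentration of its random covariance and apply the Gaussian-to-Gaussian comparison theorem of \citet{cck2015}. The monograph of \citet[Section~4.3]{lei2025} returns to the theorem, and its bibliographic notes report shorter proofs and fewer assumptions. The text of that section was not available to us, so our detailed comparisons are with the original proof, and we claim no priority for weakening the hypotheses.

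In this paper we remove the dependence before any Gaussian vector appears. If each test point had its own independent training sample, the centered losses would be iid, and their covariance would be, by definition, the matrix in the theorem. We show that the shared training data can be exchanged for such private samples at a cost of order $\el$. What remains is Lindeberg's argument for an iid sum, which we include in full. Leave-one-out corrections, truncation, random covariances and the comparison of two Gaussian laws all disappear. We quote two results, a martingale moment inequality and Gaussian anti-concentration, and the original proof relies on both as well.

The ingredients have clear precedents. Approximating cross-validation by an independent sum is the method of \citet{bayle2020}, whose second moment bound is suited to a single algorithm. To reach high moments we telescope over nested partitions. This device is due to \citet[Theorem~4]{bkz2020}, building on \citet{feldman2019}; \citet{yuan2023} extended it to $L_q$ stability. Our change is to replace training points by private copies where \citet{bkz2020} integrate them out, which keeps the law of every summand fixed and makes the covariance match exactly. Lindeberg's method for smoothed maxima appears in \citet{chatterjee2005}. We use the classical link between the soft maximum and Gumbel noise to treat smoothing as one more small perturbation.

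\section{Preliminaries}

Let $X_0,X_1,\dots,X_n$ be iid in a space $\mathcal X$. Split $[n]=\{1,\dots,n\}$ into folds $I_1,\dots,I_V$ of equal size, where $2\le V\le n$ may depend on $n$. Write $v_i$ for the fold of index $i$. The training sample $\bX_{-v}=(X_j:j\in[n]\setminus I_v)$ has length $\tilde n=n(1-1/V)$.

For $r\in[p]$, let $\ell_r(x;u)$ be the loss at $x\in\mathcal X$ of the $r$th algorithm trained on $u\in\mathcal X^{\tilde n}$. Its risk and centered loss are
\[
R_r(u)=\E\,\ell_r(X_0;u),\qquad K_r(x;u)=\ell_r(x;u)-R_r(u).
\]
The cross-validated risk and its random target are
\[
\hat R_{{\rm cv},r}=\frac1n\sum_{i=1}^n\ell_r(X_i;\bX_{-v_i}),\qquad
\tilde R_r=\frac1V\sum_{v=1}^V R_r(\bX_{-v}).
\]
With boldface for the vectors obtained by letting $r$ range over $[p]$, we study
\begin{equation}\label{eq:W}
\bW=\sqrt n\,(\hat{\bR}_{\rm cv}-\tilde{\bR})=\frac1{\sqrt n}\sum_{i=1}^n\bK(X_i;\bX_{-v_i}).
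\end{equation}
Let $\Sigma=(\sigma_{rs})$ be the covariance matrix of $\bK(X_0;\bX_{-1})$. This vector has conditional mean zero given $\bX_{-1}$, so $\Sigma$ is the expected conditional covariance used by \citet{kissel2022}.

Inequalities between vectors, and the addition of a scalar to a vector, are understood coordinatewise. We compare random vectors in the distance
\[
d(\bW,\bY)=\sup_{z\in\mathbb R^p}\bigl|\Prob(\bW\le z)-\Prob(\bY\le z)\bigr|.
\]

\section{Main results}

We list the assumptions of \citet{kissel2022} under their original labels and then state the theorem.

\subsection{Conditions on the loss function}

\begin{assumption}\label{ass:loss}
For every $r\in[p]$:
\begin{enumerate}
\item[(a)] $\ell_r(x;u)$ is invariant under permutations of the entries of $u$;
\item[(b)] $\sigma_{rr}\ge\underline\sigma^2$, where $\underline\sigma>0$ is a constant.
\end{enumerate}
\end{assumption}

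\subsection{Stability and tails}

\begin{definition}
Fix constants $a,b,\alpha>0$. A random variable $Z$ is $\kappa$-sub-Weibull, written $\kappa$-SW, if $\Prob(|Z|\ge\kappa t)\le ae^{-bt^\alpha}$ for all $t>0$.
\end{definition}

For a function $f$ of independent variables, $\nabla_jf$ denotes $f$ minus its value after the variable with index $j$ is replaced by an independent copy.

\begin{assumption}\label{ass:stab}
There is $\el\in(0,1]$ such that, for every $r\in[p]$ and all distinct $j,k\in[n]\setminus I_1$:
\begin{enumerate}
\item[(a)] $\nabla_j\ell_r(X_0;\bX_{-1})$ is $n^{-1/2}\el$-SW;
\item[(b)] $\nabla_k\nabla_j\ell_r(X_0;\bX_{-1})$ is $n^{-3/2}\el$-SW;
\item[(c)] $\ell_r(X_0;\bX_{-1})$ is $1$-SW.
\end{enumerate}
\end{assumption}

We write $\tilde O(x)$ for a quantity bounded by $c_1x\log^{c_2}(n+p)$. The constants $c_1,c_2$ depend only on $a,b,\alpha$ and the lower bound on the variances. In particular, they do not depend on $V$.

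\subsection{The theorem with random centering}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:loss}(b), \ref{ass:stab}(a) and \ref{ass:stab}(c) hold, and let $\bY\sim N(0,\Sigma)$. Then
\[
d\bigl(\sqrt n\,(\hat{\bR}_{\rm cv}-\tilde{\bR}),\,\bY\bigr)\le\tilde O\bigl(n^{-1/8}+\el\bigr).
\]
\end{theorem}

The proof is in Appendix~\ref{app:random}. Taking all coordinates of $z$ equal and using $\el\le\el^{1/3}$ gives
\[
\sup_{z\in\mathbb R}\Bigl|\Prob\Bigl(\max_r\sqrt n\,(\hat R_{{\rm cv},r}-\tilde R_r)\le z\Bigr)-\Prob\Bigl(\max_rY_r\le z\Bigr)\Bigr|
\le\tilde O\bigl(n^{-1/8}+\el^{1/3}\bigr),
\]
which is Theorem~3.1 of \citet{kissel2022}.

\begin{example}[The power of $\el$ is optimal]\label{ex:sharp}
Take $p=1$, $V=2$, standard normal data, and
\[
\ell(x;u)=x\Bigl(1+\el\sqrt{2/\tilde n}\,\sum_{j=1}^{\tilde n}u_j\Bigr).
\]
All parts of Assumptions \ref{ass:loss} and \ref{ass:stab} hold with absolute constants, and $R\equiv0$. Let $Z_1$ and $Z_2$ be the sum and the difference of the two fold totals, each divided by $\sqrt n$. They are independent standard normals, and $W=Z_1+\el(Z_1^2-Z_2^2)$. Thus $W\le0$ on each of the disjoint events $\{-1/\el\le Z_1\le0\}$ and $\{0<Z_1\le\el,\ Z_2^2\ge2\}$. It follows that
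\[
\Prob(W\le0)-\Prob(Y\le0)\ge\Prob(0<Z_1\le\el)\,\Prob(Z_2^2\ge2)-\Prob(Z_1<-1/\el)\ge c\,\el
\]
for an absolute constant $c>0$ and all sufficiently small $\el$, whatever the even sample size $n$.
\end{example}

\section{Deterministic centering}

The same two lemmas handle centering at $\bR^*=\E\,\bR(\bX_{-1})$. Symmetry and second order stability are used only here, to linearize $\tilde{\bR}$. Put
\[
\bar\ell_r(x)=\E\,\ell_r(x;\bX_{-1}),\qquad \bar R_r(x)=\E\,R_r(x,X_2,\dots,X_{\tilde n}),
\]
and let $\Phi=(\phi_{rs})$ be the covariance matrix of $\bar{\bm\ell}(X_0)+\tilde n\bar{\bR}(X_0)$.

\begin{assumption}\label{ass:risk}
There are $\er>0$ and a constant $\underline\phi>0$ such that, for all $r\in[p]$ and $j\in[n]\setminus I_1$, the variable $n\nabla_jR_r(\bX_{-1})$ is $\er$-SW and $\phi_{rr}\ge\underline\phi$.
\end{assumption}

\begin{theorem}\label{thm:det}
Suppose that Assumptions \ref{ass:loss}--\ref{ass:risk} hold, and let $\bY\sim N(0,\Phi)$. Then
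\[
d\bigl(\sqrt n\,(\hat{\bR}_{\rm cv}-\bR^*),\,\bY\bigr)\le\tilde O\bigl(n^{-1/8}(1+\er)^{3/4}+\el\bigr).
\]
\end{theorem}

This implies Theorem~6.1 of \citet{kissel2022}, in which the last term is $[\el(1+\er)]^{1/3}$. The proof is in Appendix~\ref{app:det}.

\section{Discussion}

The two terms in Theorem~\ref{thm:main} have separate origins. For the iid sum $\bS$ of Lemma~\ref{lem:couple}, inequalities \eqref{eq:max} and \eqref{eq:nazarov} below give
\[
d(\bW,\bY)\le d(\bS,\bY)+\tilde O(\el)+n^{-1}.
\]
The term $n^{-1/8}$ is only our elementary bound on $d(\bS,\bY)$. Sharper bounds for independent sums, such as those of \citet{cckk2026}, can be inserted here with no further analysis of cross-validation.

We have not tried to economize on logarithms. Under bounded differences, \citet{nguyen2026} remove the factor $\log n$ from the inequality of \citet{bkz2020}. The corresponding factor in our coupling is $\lceil\log_2V\rceil$, which the notation $\tilde O$ absorbs.

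\appendix

\section{Notation and basic inequalities}

Write $\|Z\|_q=(\E|Z|^q)^{1/q}$ and $|x|_\infty=\max_r|x_r|$. We work throughout with the single exponent
\[
q=3+\log(np).
\]
Integrating the tail shows that a $\kappa$-SW variable has $\|Z\|_q\le C\kappa q^{1/\alpha}=\tilde O(\kappa)$. If a random vector $\bZ\in\mathbb R^p$ has $\|Z_r\|_q\le\kappa$ for all $r$, then $\E|\bZ|_\infty^q\le p\kappa^q$. Jensen's and Markov's inequalities therefore give
\begin{equation}\label{eq:max}
\E|\bZ|_\infty^3\le(e\kappa)^3,\qquad\Prob(|\bZ|_\infty>e\kappa)\le1/n.
\end{equation}

We quote two results. By \citet[Theorem~2.1]{rio2009}, martingale differences $D_1,\dots,D_m$ satisfy $\|\sum_iD_i\|_q^2\le(q-1)\sum_i\|D_i\|_q^2$, and hence
\begin{equation}\label{eq:rio}
\Bigl\|\sum_{i=1}^mD_i\Bigr\|_q\le\sqrt{qm}\,\max_i\|D_i\|_q.
\end{equation}
By Nazarov's inequality \citep[Theorem~1]{cck2017}, a centered Gaussian vector $\bY\in\mathbb R^p$ with all variances at least $\underline\sigma^2$ satisfies
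\begin{equation}\label{eq:nazarov}
\Prob(\bY\le z+t)-\Prob(\bY\le z)\le\frac{t}{\underline\sigma}\bigl(\sqrt{2\log p}+2\bigr),\qquad z\in\mathbb R^p,\ t>0.
\end{equation}

The next lemma is a standard consequence of \eqref{eq:rio}.

\begin{lemma}\label{lem:resample}
Let $f$ be an integrable function of independent variables, with $\|\nabla_jf\|_q\le\delta$ for all $j$ in a finite set $J$. Let $\E_J$ integrate out the variables indexed by $J$, and let $f'$ be $f$ with these variables replaced by independent copies. Then
\[
\|f-\E_Jf\|_q\le\sqrt{q|J|}\,\delta,\qquad\|f-f'\|_q\le2\sqrt{q|J|}\,\delta.
\]
\end{lemma}

\begin{proof}
Reveal the variables outside $J$, and then those in $J$ one at a time. This writes $f-\E_Jf$ as a sum of $|J|$ martingale differences. The difference at $j$ is a conditional expectation of $\nabla_jf$, so \eqref{eq:rio} gives the first bound. The second follows because $f'-\E_Jf$ has the same law as $f-\E_Jf$.
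\end{proof}

\section{Proof for random centering}\label{app:random}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Subtracting a conditional expectation at most doubles an $L_q$ norm. Assumptions \ref{ass:stab}(a) and \ref{ass:stab}(c) therefore give
\begin{equation}\label{eq:delta}
\delta:=\max_{r,\;j\in[n]\setminus I_1}\|\nabla_jK_r(X_0;\bX_{-1})\|_q=\tilde O(n^{-1/2}\el),
\qquad\max_r\|K_r(X_0;\bX_{-1})\|_q=\tilde O(1).
\end{equation}
Lemma~\ref{lem:couple} below provides a normalized sum $\bS$ of iid copies of $\bK(X_0;\bX_{-1})$ with $\|W_r-S_r\|_q=\tilde O(\el)$ for all $r$. These copies have mean zero and covariance $\Sigma$. Apply Lemma~\ref{lem:lindeberg} with $\eta=\tilde O(\el)$ and $\kappa=\tilde O(1)$.
\end{proof}

\subsection{Auxiliary lemmas}

\begin{lemma}[Private training samples]\label{lem:couple}
On an enlarged probability space there are iid copies $\bm\xi_1,\dots,\bm\xi_n$ of $\bK(X_0;\bX_{-1})$ such that $\bS=n^{-1/2}\sum_i\bm\xi_i$ satisfies
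\[
\|W_r-S_r\|_q\le2q\lceil\log_2V\rceil\sqrt n\,\delta\qquad\text{for all }r\in[p],
\]
with $\delta$ as in \eqref{eq:delta}.
\end{lemma}

\begin{proof}
Let $\mathcal P_0$ be the partition of $[n]$ into folds. Form $\mathcal P_{k+1}$ by merging the blocks of $\mathcal P_k$ in pairs, leaving at most one unpaired. Then $\mathcal P_m=\{[n]\}$ for $m=\lceil\log_2V\rceil$.

Take an array $(X_{ij})_{i,j\in[n]}$ of iid copies of $X_0$, independent of the data. Let $\bU_i^k$ be the training sample $\bX_{-v_i}$ with $X_j$ replaced by $X_{ij}$ whenever $i$ and $j$ lie in the same block of $\mathcal P_k$. Each pair $(X_i,\bU_i^k)$ has the law of $(X_0,\bX_{-1})$. At level $0$ nothing is replaced, so the vectors $\bK(X_i;\bU_i^0)$ are the summands in \eqref{eq:W}. At level $m$ the vector $\bm\xi_i:=\bK(X_i;\bU_i^m)$ depends only on $X_i$ and row $i$ of the array, so the $\bm\xi_i$ are iid.

Fix $r$ and $k<m$, and put $D_i=K_r(X_i;\bU_i^k)-K_r(X_i;\bU_i^{k+1})$. Let $B$ be a block of $\mathcal P_k$ and $B'$ its partner, with $B'=\emptyset$ if it has none. We make two observations about the terms with $i\in B$.
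\begin{enumerate}
\item The sample $\bU_i^{k+1}$ is $\bU_i^k$ with $|B'|$ entries replaced by independent copies. By Lemma~\ref{lem:resample}, $\|D_i\|_q\le2\sqrt{q|B'|}\,\delta$.
\item Neither $\bU_i^k$ nor $\bU_i^{k+1}$ contains any $X_j$ with $j\in B$. Given the array and $(X_j)_{j\notin B}$, each $D_i$ is therefore a function of $X_i$ alone, and it has mean zero because $\E K_r(X_0;u)=0$. Hence $(D_i)_{i\in B}$ are martingale differences.
\end{enumerate}
By \eqref{eq:rio},
\[
\Bigl\|\sum_{i\in B}D_i\Bigr\|_q\le2q\sqrt{|B||B'|}\,\delta\le q\,(|B|+|B'|)\,\delta.
\]
Summing over $B\in\mathcal P_k$ gives $\|\sum_{i=1}^nD_i\|_q\le2qn\delta$. Now sum over the $m$ levels and divide by $\sqrt n$.
\end{proof}

\begin{lemma}[Vectors close to an iid sum]\label{lem:lindeberg}
Let $\bm\xi_1,\dots,\bm\xi_n\in\mathbb R^p$ be iid and centered. Suppose that every coordinate has variance at least $\underline\sigma^2$ and $L_q$ norm at most $\kappa$, where $\kappa\ge1$. Let $\bS=n^{-1/2}\sum_i\bm\xi_i$ and $\bY\sim N(0,{\rm Cov}(\bm\xi_1))$. Then any random vector $\bW$ with $\max_r\|W_r-S_r\|_q\le\eta$ satisfies
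\[
d(\bW,\bY)\le\tilde O\bigl(\eta+\kappa^{3/4}n^{-1/8}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\bG$ be independent of everything else, with iid Gumbel coordinates: $\Prob(G_r\le t)=\exp(-e^{-t})$. For $\tau>0$ and $z\in\mathbb R^p$, set
\[
h(x)=\Prob(x+\tau\bG\le z)=e^{-s(x)},\qquad s(x)=\sum_{r=1}^pe^{(x_r-z_r)/\tau}.
\]
The derivatives of $s$ in a direction $y$ satisfy $|s^{(k)}|\le(|y|_\infty/\tau)^ks$. In that direction,
\[
|h'''|=\bigl|-s'''+3s's''-(s')^3\bigr|e^{-s}\le(|y|_\infty/\tau)^3(s+3s^2+s^3)e^{-s}\le6\,(|y|_\infty/\tau)^3.
\]
So $h(x+y)$ differs from its second order Taylor polynomial at $x$ by at most $(|y|_\infty/\tau)^3$.

Replace the $\bm\xi_i$ in $\E h(\bS)$ one at a time by independent copies of $\bY$, expanding each time around the normalized sum of the other $n-1$ terms. The Taylor polynomials have equal expectations, since the first two moments agree. Hence, for every $z$,
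\[
\bigl|\Prob(\bS+\tau\bG\le z)-\Prob(\bY+\tau\bG\le z)\bigr|\le L:=\frac{\E|\bm\xi_1|_\infty^3+\E|\bY|_\infty^3}{\tau^3\sqrt n}.
\]
By \eqref{eq:max} and $\|Y_r\|_q\le\sqrt q\,\kappa$, we have $L=\tilde O(\kappa^3\tau^{-3}n^{-1/2})$.

Put $t=e(\eta+\tau\|G_1\|_q)$, which is $\tilde O(\eta+\tau)$ because $G_1$ has exponential tails. By \eqref{eq:max}, each of $|\bW-\bS-\tau\bG|_\infty$ and $|\tau\bG|_\infty$ exceeds $t$ with probability at most $1/n$. Therefore
\begin{align*}
\Prob(\bW\le z)&\le\Prob(\bS+\tau\bG\le z+t)+1/n\\
&\le\Prob(\bY+\tau\bG\le z+t)+L+1/n\le\Prob(\bY\le z+2t)+L+2/n.
\end{align*}
The same steps give $\Prob(\bW\le z)\ge\Prob(\bY\le z-2t)-L-2/n$. By \eqref{eq:nazarov},
\[
d(\bW,\bY)\le\tilde O\bigl(\eta+\tau+\kappa^3\tau^{-3}n^{-1/2}+n^{-1}\bigr).
\]
Take $\tau=\kappa^{3/4}n^{-1/8}$.
\end{proof}

\section{Proof for deterministic centering}\label{app:det}

The extra step is the classical use of second differences to bound the error of a H\'ajek projection \citep[compare][]{vanzwet1984}.

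\begin{proof}[Proof of Theorem~\ref{thm:det}]
Subtracting the bounded constant $R_r^*$ from $\ell_r$, we may assume $\bR^*=0$. The vectors $\bm\zeta_i=\bar{\bm\ell}(X_i)+\tilde n\bar{\bR}(X_i)$ are then iid and centered, with covariance $\Phi$. By symmetry, $\bar R_r(X_j)=\E[\nabla_jR_r(\bX_{-1})\mid X_j]$ for $j\in[n]\setminus I_1$. So the coordinates of $\bm\zeta_i$ have $L_q$ norm $\tilde O(1+\er)$.

Set $\mathbf H(u)=\bR(u)-\sum_j\bar{\bR}(u_j)$, and take $\bm\xi_i$ and $\bS$ from the proof of Lemma~\ref{lem:couple}. Each observation lies in $V-1$ training samples, so
\[
\sqrt n\,\hat{\bR}_{\rm cv}-\frac1{\sqrt n}\sum_{i=1}^n\bm\zeta_i
=(\bW-\bS)+\frac1{\sqrt n}\sum_{i=1}^n\bigl(\bm\xi_i-\bar{\bm\ell}(X_i)\bigr)+\frac{\sqrt n}V\sum_{v=1}^V\mathbf H(\bX_{-v}).
\]
By Lemma~\ref{lem:lindeberg}, applied to the $\bm\zeta_i$, it suffices to show that each coordinate of each term on the right has $L_q$ norm $\tilde O(\el)$.

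Lemma~\ref{lem:couple} and \eqref{eq:delta} cover the first term. In the second, $\bar{\bm\ell}(X_i)=\E[\bm\xi_i\mid X_i]$, so the summands are independent and centered. Lemma~\ref{lem:resample} bounds their coordinates in $L_q$ by $\sqrt{qn}\,\delta$, and \eqref{eq:rio} bounds the term by $q\sqrt n\,\delta=\tilde O(\el)$.

For the third term, let $H=H_r(\bX_{-1})$, which has the same law as every $H_r(\bX_{-v})$. Symmetry gives $\E[H\mid X_j]=0$, so $\E H=0$ and $\E[\nabla_jH\mid X_j,X_j']=0$, where $X_j'$ is the copy used by $\nabla_j$. For $k\ne j$, the variable $\nabla_k\nabla_jH=\nabla_k\nabla_jR_r(\bX_{-1})$ is a conditional expectation of $\nabla_k\nabla_j\ell_r(X_0;\bX_{-1})$. Applying Lemma~\ref{lem:resample} to $H$ and then to $\nabla_jH$, and using Assumption~\ref{ass:stab}(b), we get
\[
\|H\|_q\le\sqrt{qn}\,\max_j\|\nabla_jH\|_q\le qn\max_{j\ne k}\|\nabla_k\nabla_jH\|_q=\tilde O(n^{-1/2}\el).
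\]
The triangle inequality over $v$ completes the proof.
\end{proof}

\end{document}
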